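\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd,amsmath,amssymb,amsthm,xspace}
\usepackage[left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMV}{\ensuremath{\mathsf{CMV}}\xspace}
\newcommand{\CMVp}{\ensuremath{\mathsf{CMV}^{+}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\du}[1]{\overline{#1}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\steps}{\Longrightarrow}
\newcommand{\fn}{\op{fn}}

\title{On the Exact Power of Mixed Choice Sessions to Break Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
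Mixed sessions (\CMVp) extend binary session types by choices that combine
inputs and outputs on one channel endpoint. Peters and Yoshida separated \CMVp
from the $\pi$-calculus using leader election in symmetric networks of odd size,
and concluded that its choice is in effect separate. We determine exactly when
\CMVp can elect a leader. A connected architecture, with an arbitrary symmetry
group and possibly shared endpoints, admits an electoral system if and only if
it cannot be folded onto a smaller one while keeping the two ends of every
channel apart. The system can be chosen well-typed if the channels are
point-to-point or may be duplicated. It follows that a group of symmetries can
be broken if and only if each of its elements of odd prime order fixes a node.
In particular, the rotation of $n$ nodes can be broken if and only if $n$ is a
power of two. With respect to encodings that preserve symmetry, mixed sessions
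therefore cannot express the $\pi$-calculus, and separate choice cannot express
mixed sessions. We also prove the original separation theorem from only two of
its six criteria.
\end{abstract}

\section{Introduction}

Since the work of Boug\'e \cite{bouge} and Palamidessi \cite{palamidessi}, choice
constructs have been measured by the symmetries that they can break. A choice is
\emph{mixed} if it may offer inputs next to outputs, and \emph{separate}
otherwise. With mixed choice, two identical processes can agree in one step that
one of them sends and the other receives. With separate choice, the mirror image
of such a step stays enabled and restores the symmetry.

Differences of this kind are turned into statements about languages by means of
\emph{encodings} \cite{gorla}. If one calculus elects a leader in a symmetric
network and another does not, then no translation from the first into the second
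preserves both behaviour and symmetry.

Session types traditionally have separate choice only. Casal, Mordido, and
Vasconcelos \cite{cmv} added mixed choice to a session calculus \CMV and obtained
\emph{mixed sessions}, denoted \CMVp. The main theorem of Peters and Yoshida
\cite{py22,py24} states that there is no good encoding from the $\pi$-calculus
into \CMVp. Their argument by leader election concerns networks with an odd
number of nodes that are permuted cyclically. They also show that the
type-directed encoding of \cite{cmv} from \CMVp into \CMV is good, and they
classify the choice of \CMVp as separate. This leaves open what happens for even
sizes, for other symmetry groups, and on a prescribed topology.

We answer these three questions by necessary and sufficient conditions. The
boundary is not parity: the rotation of $2$, $4$, or $8$ nodes can be broken,
whereas that of $6$, $10$, or $12$ nodes cannot. The table shows when a
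symmetric electoral system exists if the channels may be chosen freely. The
middle row is our main concern.
\begin{center}
\begin{tabular}{l|l|l}
 & finite group $G$ acting on the nodes & $\mathbb{Z}_n$ rotating $n$ nodes\\ \hline
$\pi$-calculus & always & every $n$\\
mixed sessions & every element of odd prime order fixes a node & $n$ a power of two\\
separate choice & every element of prime order fixes a node & $n=1$
\end{tabular}
\end{center}

In \S~\ref{sec:no} we identify an obstruction to leader election, called a
\emph{straight folding}, that is effective against all of untyped \CMVp. In
\S~\ref{sec:yes} we prove that it is the only obstruction
(Theorem~\ref{thm:main}), by constructing a terminating protocol and typing it.
In \S~\ref{sec:sep} we derive the table (Theorem~\ref{thm:groups}) and separate
mixed sessions from both of their neighbours (Theorem~\ref{thm:sep}). Finally,
Theorem~\ref{thm:two} removes four of the six criteria from the main theorem of
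\cite{py22}.

\section{Technical Preliminaries: Calculi and Encodability Criteria}

We use the calculi of \cite{cmv} in the presentation of the technical report
\cite{py22}, and recall what the proofs need. We write $\steps$ for a possibly
empty finite sequence of reduction steps. A process is \emph{stuck} if it has no
step and \emph{diverges} if it has an infinite execution. An execution is
\emph{maximal} if it is infinite or ends in a stuck process.

\subsection{The Pi-Calculus and Mixed Sessions}

The $\pi$-calculus is the synchronous calculus with mixed guarded choice. Our
examples need only prefixes without arguments, which reduce by
$(\du{a}.P+M)\mid(a.Q+N)\longmapsto P\mid Q$.

The untyped processes of \CMVp are
\[
P ::= \op{q}\,x\Big(\sum_{i\in I} l_i *_i d_i.P_i\Big)
\;\;\big|\;\; P\mid P \;\;\big|\;\; (\nu xy)P \;\;\big|\;\;
\op{if}\ d\ \op{then}\ P\ \op{else}\ P \;\;\big|\;\; \mathbf{0}.
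\]
Here $\op{q}\in\{\op{lin},\op{un}\}$ is a qualifier, the $l_i$ are labels, and
$*_i\in\{!,?\}$ are polarities. A value $d$ is a name or one of the constants
$\op{true}$, $\op{false}$, $()$. In an input branch, $d_i$ is a name bound in
$P_i$. Labels are not names, and substitutions do not affect them. We omit the
qualifier $\op{lin}$, payloads of type $\op{unit}$, and trailing $\mathbf{0}$.

The restriction $(\nu xy)$ binds the two \emph{endpoints} of a channel. If $X$ is
a finite set of names with a fixed-point-free involution $x\mapsto\du{x}$, then
$(\nu X)$ restricts all pairs $x,\du{x}$, and we call $x$ and $\du{x}$
\emph{dual}. Structural congruence $\equiv$ consists of $\alpha$-conversion, the
usual laws of parallel composition and restriction, and
$(\nu xy)P\equiv(\nu yx)P$. The branches of a choice are unordered.

Every process is congruent to a \emph{standard form}
$(\nu X)(t_1\mid\dots\mid t_m)$, whose \emph{threads} $t_a$ are non-empty choices
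or conditionals. Up to $\equiv$, its steps are exactly the following.
\begin{itemize}
\item A conditional on $\op{true}$ or $\op{false}$ is replaced by the
corresponding subterm.
\item Two threads $\op{q}\,x(l!d.P+\dots)$ and $\op{q}'\,\du{x}(l?y.Q+\dots)$ with
$x\in X$ release $P\mid Q\{d/y\}$. Each of the two is removed if its qualifier is
$\op{lin}$ and kept if it is $\op{un}$.
\end{itemize}
The process has the \emph{barb} $x$ if one of its threads is a choice on the free
name $x$. Such a thread never reduces, so barbs persist.

A process is \emph{finite} if all its choices are qualified $\op{lin}$. Finite
processes shrink with each step and hence do not diverge. A process is
\emph{separate} if none of its choices has branches of both polarities. The
calculus \CMV has output, input, selection, and branching instead of choice. Each
of these is a separate choice, if we reserve one label for outputs and inputs
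and let selections send $()$. This reading preserves and reflects steps and
barbs, so negative results on separate processes apply to \CMV.

\subsection{Types}

Types are $\op{end}$, $\op{unit}$, $\op{bool}$, recursive types, and choice types
$\op{q}\,\#\{l_i*_iT_i.U_i\}_{i\in I}$ with a \emph{view} $\#\in\{\oplus,\&\}$.
The \emph{signature} of a choice or a choice type is its set of pairs $l_i*_i$.
We use the following rules of \cite{cmv}.
\begin{enumerate}
\item[(T1)] The endpoints of a channel have dual types. Duality flips the view
and all polarities, keeps the qualifier and the payload types $T_i$, and dualises
the continuations $U_i$. The type $\op{end}$ is its own dual.
\item[(T2)] A name whose type is a $\op{lin}$ choice type belongs to one parallel
component and must be used up. All other names are unrestricted: they may be
shared or dropped.
\item[(T3)] A $\op{lin}$ choice on $x$ is well-typed if $x$ has a choice type of
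the same signature, with any view and qualifier, and each branch transmits a
value of the respective type $T_i$ and continues well-typed with $x:U_i$. If $x$
is unrestricted, $U_i$ must be its original type. Several branches of the process
may have the same label and polarity.
\item[(T4)] Subsumption may unfold recursion and drop branches of a type with
view $\oplus$.
\end{enumerate}

\subsection{Encodings and Quality Criteria}

We write $P{\Downarrow_o}$ if $P\steps P'$ for some $P'$ with the barb $o$. In
the $\pi$-calculus we observe unguarded outputs on the free name $o$. Let
$\approx$ be weak barbed reduction bisimilarity. The criteria of
\cite{gorla,py22} for an encoding $\enc{\cdot}$ refer to an equivalence
${\asymp}\subseteq{\approx}$ on the target, and to a renaming policy $\varphi$
that maps distinct names to disjoint vectors of names. We identify an observed
name $o$ with the name in $\varphi(o)$ that represents it.
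\begin{description}
\item[Name invariance:] $\enc{S\sigma}\asymp\enc{S}\sigma'$ for every
substitution $\sigma$, with equality if $\sigma$ is injective. Here $\sigma'$
replaces each $\varphi(a)$ by $\varphi(\sigma(a))$.
\item[Operational correspondence:] If $S\steps S'$, then
$\enc{S}\steps\asymp\enc{S'}$ (completeness). If $\enc{S}\steps T$, then
$T\steps\asymp\enc{S'}$ for some $S'$ with $S\steps S'$ (soundness).
\item[Divergence reflection:] If $\enc{S}$ diverges, then so does $S$.
\item[Barb sensitiveness:] $S{\Downarrow_o}$ if and only if
$\enc{S}{\Downarrow_o}$.
\end{description}
An encoding is \emph{good} in \cite{py22} if it satisfies these four criteria, is
compositional, and preserves distributability. We do not use the last two.

\section{Ruling out Leader Election via Foldings}
\label{sec:no}

Let $V$ be a finite non-empty set of names, called \emph{nodes}, that are never
bound. A \emph{network} is a process $(\nu X)\prod_{v\in V}P_v$. It
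\emph{announces} $v$ when it has the barb $v$. In \CMVp we use
$\op{Ann}_v=v(l!)$ for this purpose. If $g$ is a permutation of names, $gP$ is
the result of applying $g$ to the free names of $P$.

\begin{definition}[Symmetric Electoral System]
A network is \emph{electoral} if exactly one node is announced in the course of
each maximal execution. Let a finite group $G$ act on names such that $V$ and $X$
are invariant and, in the case of sessions, $g\du{x}=\du{gx}$ for $x\in X$. The
network is \emph{$G$-symmetric} if $P_{gv}\equiv gP_v$ for all $g\in G$ and
$v\in V$.
\end{definition}

Two points of comparison with \cite{py22} matter. First, the formal definition
of electoral systems there mentions finite executions only, while the
explanation and the impossibility proof use maximal executions, as we do. The two
readings agree on all systems that we construct.

Second, \cite{py22} compares components by $\approx$ instead of $\equiv$. That is
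too coarse for an impossibility proof, because $\approx$ is not a congruence. For
$v\in\mathbb{Z}_3$ let $P_v=x_v(l!.A_v)\mid\du{x_{v-1}}(l?)$, where
$A_0=\op{Ann}_0$ and
$A_v=\op{if}\ \op{false}\ \op{then}\ \op{Ann}_v\ \op{else}\ \mathbf{0}$
otherwise. In isolation the $P_v$ are stuck and have the same barbs up to
rotation, yet the network elects $0$. We instead allow for bisimilarity at the
level of whole networks, in Definition~\ref{def:pres}.

An architecture prescribes the symmetries and the endpoints available to each
node.

\begin{definition}[Architecture]
An \emph{architecture} $\A$ consists of $G$, $V$, $X$ as above and sets $X_v$ of
endpoints \emph{held} by the nodes $v$, such that $X=\bigcup_vX_v$ and
$X_{gv}=gX_v$. Nodes are \emph{adjacent} if they hold dual endpoints. $\A$ is
\emph{connected} if the resulting graph is connected, and \emph{point-to-point}
if every endpoint has exactly one holder. A \emph{network on $\A$} is a
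$G$-symmetric network $(\nu X)\prod_vP_v$ of \CMVp with
$\fn(P_v)\subseteq X_v\cup\{v\}$.
\end{definition}

Fix a representative in each orbit of $G$ on $V$, and let $r(v)$ be that of the
orbit of $v$. A \emph{frame} of $v$ is an element $f\in G$ with $f\,r(v)=v$. It
gives a bijection $p\mapsto fp$ from $X_{r(v)}$ to $X_v$. We call the elements of
$X_{r(v)}$ the \emph{ports} of $v$.

\begin{definition}[Folding]
A \emph{folding} of $\A$ of degree $k\geq2$ consists of a frame $f_v$ for each
node $v$ and a partition of $V$ into \emph{blocks} of size $k$, each contained in
an orbit, with the following property. For a block $F$ and a port $p$ of its
nodes, let $\mu(F,p)$ be the multiset $[\,f_vp : v\in F\,]$. Then:
\begin{enumerate}
\item[(F)] If an element of $\mu(F,p)$ is dual to an element of $\mu(F',q)$, then
$\mu(F',q)=\du{\mu(F,p)}$.
\end{enumerate}
The folding is \emph{straight} if no $\mu(F,p)$ contains two dual endpoints.
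\end{definition}

Foldings adapt the graph coverings of Angluin \cite{angluin} to architectures.
Each block becomes one node and each $\mu(F,p)$ one endpoint of a smaller
network. A straight folding may turn a channel into a loop, but it may not merge
the two ends of a channel.

\begin{example}[Rings and a Single Channel]
\label{ex:edge}
The ring with $G=V=\mathbb{Z}_n$, $n\geq2$, and $X_v=\{x_v,\du{x_{v-1}}\}$ has a
straight folding with the single block $V$. Its two multisets are $[x_v:v\in V]$
and $[\du{x_v}:v\in V]$.

Now let two nodes hold the two ends of one channel, and let $\mathbb{Z}_2$
exchange them. The only folding has the multiset $[x,\du{x}]$ and is not
straight. On this architecture
\[
\op{Two}=(\nu x\du{x})\big(x(l!.\op{Ann}_1+l?)\mid\du{x}(l!.\op{Ann}_2+l?)\big)
\]
is electoral. It is well-typed: give $x$ and $\du{x}$ the types
$\op{lin}\,\#\{l!\op{unit}.\op{end},\,l?\op{unit}.\op{end}\}$ with opposite views,
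and the nodes the type $\mu t.\op{un}\,{\oplus}\{l!\op{unit}.t\}$.\qed
\end{example}

To turn a folding into a failing execution, we need an invariant that survives
name passing and the creation of channels.

\begin{definition}[$k$-fold Process]
A process is \emph{$k$-fold} if it is congruent to
$(\nu X)(Q\theta_1\mid\dots\mid Q\theta_k)$, where the $\theta_i$ map a finite set
$Z\supseteq\fn(Q)$ to names, and the multisets
$\mu(z)=[\theta_1z,\dots,\theta_kz]$ satisfy, for all $z,z'\in Z$:
\begin{enumerate}
\item[(B1)] If an element of $\mu(z)$ is dual to an element of $\mu(z')$, then
both multisets consist of elements of $X$ and $\mu(z')=\du{\mu(z)}$.
\item[(B2)] If $\mu(z)$ contains a node, then it contains two different nodes.
\item[(B3)] $Q$ is separate, or $\mu(z)$ does not contain two dual names.
\end{enumerate}
\end{definition}

\begin{lemma}[Lockstep]
\label{lem:lock}
A $k$-fold network of untyped \CMVp is not electoral.
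\end{lemma}

\begin{proof}
We may always take $Q$ to be a parallel composition $t_1\mid\dots\mid t_m$ of
threads. Indeed, if $Q\equiv(\nu Y)(t_1\mid\dots\mid t_m)$ with $Y$ fresh, add $Y$
to $Z$, add $k$ fresh copies of $Y$ to $X$, and let $\theta_iy$ be the $i$-th copy
of $y\in Y$. This preserves (B1)--(B3).

We claim that a $k$-fold process that is not stuck reaches a $k$-fold process in
$k$ steps. Suppose that a conditional $t_a\theta_i$ can reduce. As $\theta_i$ maps
names to names, the condition of $t_a$ is a constant. So we can reduce all $k$
copies of $t_a$ in the same way.

Otherwise some $t_a\theta_i$ can send to some $t_b\theta_j$, where
\[
t_a=\op{q}\,z(l!d.A+\dots),\qquad t_b=\op{q}'\,z'(l?y.B+\dots),
\]
the names $\theta_iz$ and $\theta_jz'$ are dual, and $y$ is fresh. If $a=b$, then
$t_a$ is mixed and $\mu(z)$ contains two dual names, contrary to (B3). Hence
$a\neq b$. By (B1) there is a permutation $\rho$ of $\{1,\dots,k\}$ with
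$\theta_{\rho(h)}z'=\du{\theta_hz}$ for all $h$. Let $t_a\theta_h$ send to
$t_b\theta_{\rho(h)}$ for each $h$, using the displayed branches. These $k$ steps
involve $2k$ different threads, so all of them can be performed.

Let $Q'$ arise from $Q$ by removing those of $t_a,t_b$ that are qualified
$\op{lin}$ and adding $A\mid B'$. If $d$ is a constant, let $B'=B\{d/y\}$. If $d$
is a name, let $B'=B$, add $y$ to $Z$, and put $\theta_{\rho(h)}y=\theta_hd$. The
process reached is $(\nu X)(Q'\theta_1\mid\dots\mid Q'\theta_k)$. Since
$\mu(y)=\mu(d)$, no new multiset arises, and $Q'$ is separate if $Q$ is. Thus
(B1)--(B3) still hold, which proves the claim.

Iterating the claim gives a maximal execution that ends in a $k$-fold process or
passes through infinitely many of them. Suppose that it announces $v$. As barbs
persist, one of these $k$-fold processes has a choice $t_a\theta_i$ on $v$. By
(B2), some $t_a\theta_j$ is a choice on another node. So the execution announces
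no node or at least two.
\end{proof}

The proof never asks which copy owns which name. Passing a name permutes a
multiset, and the invariant depends on the multisets alone. This is why mobility
does not help against a folding.

\begin{theorem}[No Electoral System]
\label{thm:no}
The following holds in untyped \CMVp.
\begin{enumerate}
\item If $\A$ has a straight folding, no network on $\A$ is electoral. If $\A$ has
any folding, no separate network on $\A$ is electoral.
\item Let $g\in G$ have prime order $k$ and fix no node. A $G$-symmetric network
is not electoral if $k$ is odd or the network is separate.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we show that the network is $k$-fold and apply
Lemma~\ref{lem:lock}.

(1) Enumerate each block $F$ as $v_{F,1},\dots,v_{F,k}$, and let $r$ be the
representative of its orbit. Obtain $Q_F$ from $P_r$ by renaming $r$ to a fresh
name $z_F$ and each port $p$ to a fresh name $z_{F,p}$. Let $Q=\prod_FQ_F$. For
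$v=v_{F,i}$ put $\theta_iz_F=v$ and $\theta_iz_{F,p}=f_vp$. Then
$Q_F\theta_i=f_vP_r\equiv P_v$, and the multisets are the blocks and the
$\mu(F,p)$. So (B1) is (F), (B2) follows from $k\geq2$, and (B3) is the
hypothesis.

(2) All orbits of $\langle g\rangle$ on $V$ have size $k$. Let $Q$ be the parallel
composition of one $P_v$ from each orbit, and let $\theta_i=g^i$. If $g^iz$ is
dual to $g^jz'$, then $g^{i+h}z$ is dual to $g^{j+h}z'$ for all $h$, which gives
(B1). Condition (B2) holds since $g$ fixes no node. For (B3), let $k$ be odd and
suppose that $\mu(z)$ contains two dual names. Then $g'z=\du{z}$ for a power $g'$
of $g$, and so $g'^2z=z$. As $g'$ has odd order, it is a power of $g'^2$. Hence
$\du{z}=z$, which is impossible.
\end{proof}

Part (2) makes no assumption on free names. In particular, every node may know
and announce every other node.

\section{Electing a Leader in Mixed Sessions}
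\label{sec:yes}

We now prove the converse of Theorem~\ref{thm:no}(1). Fix a connected
architecture $\A$ with $n$ nodes. We assume $n\geq2$, as a single node can simply
announce itself.

The protocol builds on the idea of Mazurkiewicz's enumeration algorithm
\cite{mazurkiewicz}; see also \cite{cm07}. Every node has a \emph{colour}. It
takes a new colour when it hears of a node with the same colour and a better
record, and the node that reaches colour $n$ wins. In our setting a node can
neither choose atomically between endpoints nor address a particular holder of a
shared endpoint. Its record therefore lists which of its one-shot \emph{probes}
have found a partner. Probes cannot be withdrawn, so they carry an \emph{epoch}
that prevents old ones from meeting new ones.

\subsection{The Protocol}

Epochs $m$ and colours $i,j$ range over $\{1,\dots,n\}$. We use the following
finite sets.
\begin{itemize}
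\item A \emph{tag} is a tuple $\lambda=(m,i,p,j,q)$ with $p,q\in X$. Its mirror
image is $\lambda^*=(m,j,q,i,p)$.
\item A \emph{mark} is a pair $(\lambda,!)$ or $(\lambda,?)$.
\item A \emph{score} is a pair $(r,D)$ of an orbit representative and a set of
marks. We fix a strict total order $\prec$ on scores with $(r,D)\prec(r,D')$
whenever $D\subsetneq D'$.
\item A \emph{fact} is a triple $\psi=(m,i,s)$, where $s$ is a score.
\item An \emph{event} is a mark or a pair $(p,\psi)$ with $p\in X$. Let $E$ be the
set of events.
\end{itemize}
Tags, facts, and events serve as pairwise distinct labels. As labels they are not
renamed by $G$.

Let $r$ be an orbit representative. Its program has a private mailbox with
endpoints $a,\du{a}$ and uses these terms, where $\lambda=(m,i,p,j,q)$:
\begin{align*}
\op{Post}(e) &= \du{a}(e!), &
\op{Probe}(\lambda) &= p\big(\lambda!.\op{Post}(\lambda,!)+\lambda^*?.\op{Post}(\lambda,?)\big),\\
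\op{Spread}(\psi) &= \prod_{p\in X_r}\prod_{h=1}^{n}p(\psi!), &
\op{Listen} &= \prod_{p\in X_r}\prod_{\psi}p\big(\psi?.(\op{Spread}(\psi)\mid\op{Post}(p,\psi))\big).
\end{align*}
A controller reads the mailbox. Its state $(m,i,D)$ consists of an epoch, a
colour, and a set of marks, and its score is $(r,D)$. To \emph{enter $(m,i)$}
means to set the state to $(m,i,\emptyset)$ and to launch
\begin{itemize}
\item $\op{Probe}(m,i,p,j,q)$ for all $p\in X_r$, all colours $j$, and all
$q\in X$,
\item $\op{Spread}(m,i,(r,\emptyset))$, and
\item $\op{Ann}_r$, if $i=n$.
\end{itemize}
The controller starts by entering $(1,1)$. It then handles events as follows,
where $(m,i,D)$ always denotes its current state.
\begin{enumerate}
\item[(C1)] A mark whose tag has epoch $m$ is added to $D$, after which
$\op{Spread}(m,i,(r,D))$ is launched. Other marks are ignored.
\item[(C2)] On an event $(p,(m',i',s'))$, it first enters $(m',i)$ if $m'>m$.
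\item[(C3)] On the same event, it then enters $(m+1,m+1)$ if $m=m'<n$, $i=i'$, and
$(r,D)\prec s'$.
\end{enumerate}
For a state $\gamma$ and an event $e$, these rules determine a next state
$\delta(\gamma,e)$ and the parallel composition $\op{Out}(\gamma,e)$ of the
launched terms. Let $\op{Out}_0$ be what is launched at the start. We unfold the
controller into a finite term:
\begin{gather*}
\op{Ctl}(\gamma,0)=\mathbf{0},\qquad
\op{Ctl}(\gamma,h+1)=a\Big(\sum_{e\in E}e?.\big(\op{Out}(\gamma,e)\mid\op{Ctl}(\delta(\gamma,e),h)\big)\Big),\\
R_r=(\nu a\du{a})\big(\op{Listen}\mid\op{Out}_0\mid\op{Ctl}((1,1,\emptyset),|E|)\big).
\end{gather*}
Each node picks a frame and runs the program of its representative in that frame:
\begin{equation}
\label{eq:pick}
P_v=(\nu y\du{y})\Big(y(l!)\;\Big|\;\du{y}\Big(\sum_{f\text{ frame of }v}l?.\,fR_{r(v)}\Big)\Big).
\end{equation}
The map $f\mapsto gf$ is a bijection from the frames of $v$ to those of $gv$, so
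$gP_v\equiv P_{gv}$. Hence $\op{Mix}_\A=(\nu X)\prod_vP_v$ is a finite network on
$\A$. Its only mixed choices are the probes. Putting the two branches of each
probe into two parallel choices gives a separate network $\op{Sep}_\A$ on $\A$.

\begin{lemma}[Election or Folding]
\label{lem:protocol}
If $\op{Mix}_\A$ is not electoral, then $\A$ has a straight folding. If
$\op{Sep}_\A$ is not electoral, then $\A$ has a folding.
\end{lemma}

\begin{proof}
Consider a maximal execution of either network. It ends in a stuck process, in
which every node $v$ has picked a frame $f_v$. A node enters each epoch at most
once, so it launches each probe at most once and posts each event at most once.
Since its controller accepts $|E|$ events, all posted events have been handled.

The rules also give three invariants for each node. Its colour never exceeds its
epoch. Its colour changes only by (C3), and then increases. Its pair of epoch and
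score never decreases lexicographically.

\emph{Step 1: every fact that is spread is handled by every controller.} Suppose
that $u$ launches $\op{Spread}(\psi)$, that $x\in X_u$, and that $\du{x}\in X_v$.
The outputs of $\psi$ on $x$ can be consumed only by listeners for $\psi$ on
$\du{x}$, and each node has at most one of these. If that of $v$ had not fired, at
most $n-1$ of the $n$ outputs of $u$ would have been consumed, and the final
process would not be stuck. So $v$ handles $\psi$ and spreads it in turn. The
claim follows since $\A$ is connected and $n\geq2$.

Let $M$ be the largest epoch entered by any node. By Step~1 and (C2), all nodes
end in epoch $M$. Let $F_i$ be the set of nodes with final colour $i$.

\emph{Step 2: $F_1,\dots,F_M$ are non-empty.} A fact of epoch $m$ originates from
a controller in epoch $m$. Hence the first entry of any node into an epoch
$m\geq2$ is by (C3), from epoch $m-1$ and with colour $m$. By downward induction
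from $M$, every colour $i\leq M$ is taken at some time.

Suppose that all nodes that ever take colour $i$ leave it. For each of them,
record its epoch and score just before it leaves. Let $(m,s)$ be the
lexicographically largest recorded pair. The node with this pair left because of
a fact $(m,i,s')$ with $s\prec s'$. This fact originates from a node that had
epoch $m$, colour $i$, and score $s'$. The pair recorded for that node is at least
$(m,s')$, contradicting maximality.

If $M=n$, each $F_i$ is therefore a singleton. A node is announced exactly if it
takes colour $n$, and this colour is never left. So exactly one node is announced.
It remains to construct a folding when $M<n$.

\emph{Step 3: all nodes in $F_i$ have the same final score.} Otherwise there are
$u,w\in F_i$ with final scores $s_u\prec s_w$. Node $w$ has spread the fact
$(M,i,s_w)$, and $u$ has handled it. After applying (C2) to it, $u$ is in epoch
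$M$. So it has its final colour $i$ and a score of at most $s_u$. As $M<n$, it
enters epoch $M+1$ by (C3), a contradiction.

Call this common score $(r_i,D_i)$. Then $F_i$ lies in the orbit of $r_i$. By
(C1), $D_i$ is precisely the set of marks posted by the probes of epoch $M$ of
any one node in $F_i$.

\emph{Step 4: the sets $F_i$ and the frames $f_v$ satisfy (F).} Suppose that
$f_up$ is dual to $f_wq$, where $u\in F_i$, $w\in F_j$, and $p,q$ are ports of $u$
and $w$. Let $\lambda=(M,i,p,j,q)$. There is one probe with tag $\lambda$ for each
$v\in F_i$, on $f_vp$, and one with tag $\lambda^*$ for each $v\in F_j$, on
$f_vq$. Only the former can send the label $\lambda$, and only the latter can
receive it.

The probes of $u$ and $w$ can communicate with each other. As the final process is
stuck, some communication with label $\lambda$ or $\lambda^*$ has taken place.
Exchanging $(i,p)$ and $(j,q)$ if necessary, assume that the label is $\lambda$.
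Then
\begin{equation}
\label{eq:marks}
(\lambda,!)\in D_i\qquad\text{and}\qquad(\lambda^*,?)\in D_j.
\end{equation}
By Step~3, \emph{every} $v\in F_i$ has sent $\lambda$ exactly once, on $f_vp$, and
\emph{every} $v\in F_j$ has received it exactly once, on $f_vq$. These
communications form a bijection between $F_i$ and $F_j$ that pairs dual
endpoints. Hence $\mu(F_j,q)=\du{\mu(F_i,p)}$.

In particular, adjacent nodes lie in sets $F_i$ of equal size. By connectedness,
all $F_i$ have size $n/M>1$. So they are the blocks of a folding.

\emph{Step 5: for $\op{Mix}_\A$ this folding is straight.} If $\mu(F_i,p)$
contains two dual endpoints, Step~4 applies with $(j,q)=(i,p)$, so that
$\lambda^*=\lambda$. By \eqref{eq:marks}, each node of $F_i$ has posted both
$(\lambda,!)$ and $(\lambda,?)$. But these marks stem from the two branches of a
single $\op{lin}$ choice.
\end{proof}

Mixed choice is used in Step~5 only. It forces two nodes that run the same code
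at the two ends of one channel to obtain different results.

\subsection{Typing the Protocol}

The network $\op{Mix}_\A$ is not well-typed, because it places choices without
matching branches on dual endpoints. We repair this by giving each signature its
own channel.

\begin{definition}[Widening]
Let $\Sigma$ be a finite non-empty set with an involution
$\beta\mapsto\du{\beta}$, possibly with fixed points. The \emph{widening}
$\A^\Sigma$ has the nodes and the group of $\A$ and the endpoints $X\times\Sigma$.
Node $v$ holds $X_v\times\Sigma$, the dual of $(x,\beta)$ is
$(\du{x},\du{\beta})$, and $g(x,\beta)=(gx,\beta)$.
\end{definition}

A widening thus replaces each channel by parallel copies with the same holders.

\begin{lemma}[Typing]
\label{lem:typing}
Suppose that $\op{Mix}_\A$ is electoral.
\begin{enumerate}
\item There is a finite, well-typed electoral network on a widening of $\A$.
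\item If $\A$ is point-to-point, there is such a network on $\A$ itself.
\end{enumerate}
Part (1) also holds for $\op{Sep}_\A$, and then yields a separate network.
\end{lemma}

\begin{proof}
(1) Let $\Sigma$ consist of the signatures $\{\psi!\}$, $\{\psi?\}$, and
$\{\lambda!,\lambda^*?\}$ for all facts and tags. For $\op{Sep}_\A$, take
$\{\lambda!\}$ and $\{\lambda?\}$ in place of the last kind. Let $\du{\beta}$ be
$\beta$ with all polarities flipped. Two choices with signatures
$\beta,\beta'\in\Sigma$ on dual endpoints can communicate if and only if
$\beta'=\du{\beta}$.

Obtain $R^\Sigma_r$ from $R_r$ by moving each choice of signature $\beta$ on a
port $p$ to the endpoint $(p,\beta)$, and use $R^\Sigma_r$ in \eqref{eq:pick}.
This gives a network on $\A^\Sigma$ in which exactly the same pairs of threads
can communicate. It is therefore electoral. To type it, let
\[
T(\#,\beta)=\mu t.\,\op{un}\,\#\{l*\op{unit}.t\}_{l*\in\beta}.
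\]
Then $T(\oplus,\beta)$ is dual to $T(\&,\du{\beta})$. Give the two ends of each
channel opposite views in any way, and give $(x,\beta)$ the type $T(\#,\beta)$ for
its view $\#$. Give $\du{a}$ the type $T(\oplus,\{e!:e\in E\})$, give $y$ and the
nodes the type $T(\oplus,\{l!\})$, and give $a$ and $\du{y}$ the dual types. All
these types are unrestricted. Each choice has exactly the signature of the type
of its endpoint, except for $\op{Post}(e)$, to which (T4) applies. So the network
is well-typed by (T1)--(T3). Note that $R^\Sigma_r$ is well-typed for
\emph{every} assignment of views to the names $(p,\beta)$.

(2) We let the nodes create the widening at run time. Fix an order on $\Sigma$.
For vectors indexed by $\Sigma$, write $x!\langle\tilde y\rangle.P$ and
$x?(\tilde y).P$ for $|\Sigma|$ consecutive one-branch choices on $x$, with label
$\op{val}$, that send or receive the entries. For a port $p$, let $\tilde p$ be
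the vector of the names $(p,\beta)$, and let $b_p,\du{b_p}$ be fresh. Let
$(\nu\tilde y\tilde z)$ make $y_\beta$ dual to $z_{\du{\beta}}$ for each $\beta$.
For $X_r=\{p_1,\dots,p_h\}$ define
\begin{align*}
\op{Hand}_p &= (\nu\tilde y\tilde z)\;p\Big(
 \op{go}!.\,p!\langle\tilde z\rangle.\,b_p\big(\op{won}!.b_p!\langle\tilde y\rangle\big)
 +\op{go}?.\,p?(\tilde x).\,b_p\big(\op{lost}!.b_p!\langle\tilde x\rangle\big)\Big),\\
\op{Get}_p[P] &= \du{b_p}\big(\op{won}?.\du{b_p}?(\tilde p).P+\op{lost}?.\du{b_p}?(\tilde p).P\big),\\
R'_r &= (\nu b_{p_1}\du{b_{p_1}})\cdots(\nu b_{p_h}\du{b_{p_h}})
 \Big(\prod_{p\in X_r}\op{Hand}_p\;\Big|\;
 \op{Get}_{p_1}[\cdots\op{Get}_{p_h}[R^\Sigma_r]\cdots]\Big).
\end{align*}
Using $R'_r$ in \eqref{eq:pick} gives a finite network on $\A$.

Call the choices of frames and the steps of $\op{Hand}$ and $\op{Get}$
\emph{set-up steps}. Once all frames are picked, there is exactly one $\op{Hand}$
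for each $x\in X$, because $\A$ is point-to-point. These terms run in parallel.
So in a maximal execution each of them completes its exchange with the one on
$\du{x}$, and every $\op{Get}$ completes as well. For the name $(p,\beta)$, the
sender of $\op{go}$ obtains its own $y_\beta$ and the receiver obtains the
sender's $z_\beta$. This is the duality of $\A^\Sigma$.

No other step creates or consumes a thread of a set-up step. Hence we can move
all set-up steps to the front without changing the final process. After them,
the network is congruent to the network of (1) after its choice of frames. So the
final process announces exactly one node.

For the typing, let $y_\beta:T(\oplus,\beta)$ and $z_\beta:T(\&,\beta)$. Let
$\op{Snd}(\#)$ be the linear type, with view $\oplus$ throughout, that sends one
value of each type $T(\#,\beta)$ in order under the label $\op{val}$ and then
ends. Let $\op{Rcv}(\#)$ be its dual. Give the two ends of each channel of $\A$
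the types
\[
\op{lin}\,\#\{\op{go}!\op{unit}.\op{Snd}(\&),\;\op{go}?\op{unit}.\op{Rcv}(\&)\}
\]
with opposite views $\#$. These are dual. Give $b_p$ the type
$\op{lin}\,{\oplus}\{\op{won}!\op{unit}.\op{Snd}(\oplus),\,\op{lost}!\op{unit}.\op{Snd}(\&)\}$
and $\du{b_p}$ its dual. By (T3) and (T4), $\op{Hand}_p$ is well-typed for either
view of $p$. The two branches of $\op{Get}_p$ bind $\tilde p$ with view $\oplus$
and $\&$, respectively, and $R^\Sigma_r$ is well-typed in each case by (1).
Finally, each branch of \eqref{eq:pick} uses every endpoint of $X_v$ in exactly
one $\op{Hand}$, as (T2) requires.
\end{proof}

\begin{theorem}[Characterisation of Leader Election in \CMVp]
\label{thm:main}
For a connected architecture $\A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ has no straight folding.
\item[(b)] Some network on $\A$, typed or not, is electoral.
\item[(c)] Some finite, well-typed network on a widening of $\A$ is electoral.
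\end{enumerate}
If $\A$ is point-to-point, they are also equivalent to:
\begin{enumerate}
\item[(d)] Some finite, well-typed network on $\A$ is electoral.
\end{enumerate}
For separate networks, each of (b) and (c) holds if and only if $\A$ has no
folding at all.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:protocol} and~\ref{lem:typing}, (a) implies (b), (c), and, in
the point-to-point case, (d). Clearly (d) implies (b), and (b) implies (a) by
Theorem~\ref{thm:no}(1). The blocks and frames of a folding of $\A$ form a folding
of every widening, with the multisets $\mu(F,p)\times\{\beta\}$, and straightness
is inherited. So (c) implies (a), again by Theorem~\ref{thm:no}(1). For separate
networks, use $\op{Sep}_\A$ and the second halves of the same statements.
\end{proof}

\section{Separating Mixed Sessions from the Pi-Calculus and from Separate Choice}
\label{sec:sep}

An encoding may introduce channels of its own. To compare calculi, we therefore
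fix only the action of $G$ on $V$ and ask whether \emph{some} $G$-symmetric
network is electoral. In the $\pi$-calculus a knock-out tournament, in the spirit
of \cite{angluin,palamidessi}, always succeeds.

\begin{example}[Leader Election in the $\pi$-Calculus]
\label{ex:pi}
Let $n=|V|$, let $G$ fix the names $c_1,\dots,c_{n-1}$, and let
$\op{Knock}_V=(\nu\tilde c)\prod_vL_v(1)$, where
\[
L_v(n)=\du{v},\qquad
L_v(i)=\du{c_i}+\sum_{j=1}^{n-i}c_j.L_v(i+j)\quad\text{for }i<n.
\]
This network is $G$-symmetric. Each step removes one component, and the
parameters of the remaining ones sum to $n$. So any two of them can communicate.
Every maximal execution thus ends after $n-1$ steps with a single component
$\du{v}$.\qed
\end{example}

For sessions, we build an architecture all of whose foldings come from subgroups.

\begin{lemma}[Foldings from Subgroups]
\label{lem:rigid}
For every action of a finite group $G$ on $V$ there is a connected point-to-point
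architecture with the following property. If it has a folding of degree $k$, then
$G$ has a subgroup of order $k$ that acts freely on $V$. If the folding is
straight, then $k$ is odd.
\end{lemma}

\begin{proof}
We use two kinds of endpoints. For distinct nodes $u,w$, node $u$ holds
$\langle u,w\rangle$, whose dual is $\langle w,u\rangle$. For $g\in G$ and
arbitrary nodes $u,w$, node $u$ holds $\langle g,u,w\rangle^+$ and node $w$ holds
its dual $\langle g,u,w\rangle^-$. An element $h\in G$ acts by
$h\langle u,w\rangle=\langle hu,hw\rangle$ and
$h\langle g,u,w\rangle^\pm=\langle hg,hu,hw\rangle^\pm$.

Consider a folding of degree $k$. For a node $u$ with block $F$, let
$H_u=\{f_vf_u^{-1}:v\in F\}$. As $f_vf_u^{-1}$ maps $u$ to $v$, the map
$h\mapsto hu$ is a bijection from $H_u$ to $F$. For $x\in X_u$ we have
$\mu(F,f_u^{-1}x)=[\,hx:h\in H_u\,]$.

Apply (F) to the multisets obtained in this way from $\langle 1,u,w\rangle^+$ and
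$\langle 1,u,w\rangle^-$. Comparing first components gives $H_u=H_w$. So all $H_u$
equal one set $H$, which contains $1$. For $h=f_vf_u^{-1}\in H$ we get
$Hh^{-1}=H_uf_uf_v^{-1}=H_v=H$. Hence $H$ is a subgroup of order $k$. It acts
freely, since $h\mapsto hu$ is injective on $H$ for every $u$.

If $k$ is even, $H$ contains an involution $h$, and $hu\neq u$. The endpoint
$x=\langle u,hu\rangle$ satisfies $hx=\du{x}$. Then $\mu(F,f_u^{-1}x)$ contains
$x$ and $\du{x}$, and the folding is not straight.
\end{proof}

\begin{theorem}[Breakable Symmetries]
\label{thm:groups}
Let a finite group $G$ act on $V$.
\begin{enumerate}
\item \CMVp has a $G$-symmetric electoral network if and only if every element of
$G$ of odd prime order fixes a node.
\item It has a separate one if and only if every element of $G$ of prime order
fixes a node.
\end{enumerate}
In both cases the network can be chosen finite and well-typed.
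\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:no}(2). Conversely, take the
architecture of Lemma~\ref{lem:rigid}. By Cauchy's theorem, a folding of it yields
an element of prime order that fixes no node, and this prime is odd if the
folding is straight. So the condition in (1) excludes straight foldings, and that
in (2) excludes all foldings. Now apply Theorem~\ref{thm:main}.
\end{proof}

The \emph{complete architecture} on $n$ nodes has only the endpoints
$\langle u,w\rangle$ of the above proof, so one channel for each pair of nodes.
Its group consists of all permutations of the nodes.

\begin{corollary}[Powers of Two]
\label{cor:two}
For typed as well as untyped \CMVp, the following are equivalent.
\begin{enumerate}
\item[(a)] $n$ is a power of two.
\item[(b)] There is a $\mathbb{Z}_n$-symmetric electoral network whose $n$ nodes
are rotated by $\mathbb{Z}_n$.
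\item[(c)] There is an electoral network on the complete architecture on $n$
nodes.
\end{enumerate}
For separate networks, (b) and (c) hold only for $n=1$.
\end{corollary}

\begin{proof}
If a prime divides $n$, both groups contain a rotation of that order, which fixes
no node. So Theorem~\ref{thm:no}(2) gives the last claim and shows that each of
(b) and (c) implies (a). By Theorem~\ref{thm:groups}, (a) implies (b).

Assume (a), and suppose that the complete architecture has a straight folding of
degree $k$. Let $F$ be a block and $Y=\{\langle u,w\rangle:u,w\in F,\ u\neq w\}$.
The $\mu(F,p)$ are sets of size $k$ that partition the endpoints held in $F$. If
$\mu(F,p)$ meets $Y$, its dual meets some $\mu(F,q)$ and equals it by (F). Then
both lie in $Y$, and they differ by straightness. Hence $2k$ divides
$|Y|=k(k-1)$, so $k$ is odd. As $k\geq2$ divides $n$, this contradicts (a). Now
(c) follows from Theorem~\ref{thm:main}(d).
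\end{proof}

Theorem~\ref{thm:groups} also settles the setting of the impossibility lemma of
\cite{py22}, an automorphism $\sigma$ with a single orbit of $n$ nodes. Let $N$ be
the order of $\sigma$ as a permutation of nodes \emph{and} endpoints. For a prime
$p$ dividing $N$, the elements of order $p$ in $\langle\sigma\rangle$ fix a node
exactly if $n$ divides $N/p$. So such a cyclic symmetry can be broken if and only
if every odd prime divisor of $n$ divides $N/n$. In particular, an odd size alone
is no obstruction, since election is possible for $n=3$ and $N=9$. The lemma thus
needs a hypothesis such as $\sigma^n=\mathrm{id}$, which holds for the five-node
example of \cite{py22}.

We turn to encodings. The following criterion is the property that arguments by
leader election need from an encoding.

\begin{definition}[Preservation of Symmetry]
\label{def:pres}
An encoding \emph{preserves symmetry} if for every $G$-symmetric source network
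$S$ there is a $G$-symmetric target network $P$, with the same action of $G$ on
the same nodes, such that $P\approx\enc{S}$ and $P$ diverges only if $\enc{S}$
does.
\end{definition}

The criterion holds whenever $\enc{S}$ is itself symmetric. It also holds if
$\enc{S}$ becomes symmetric when its components are replaced by equivalent ones,
for any congruence that respects divergence and is contained in $\approx$. It
places no restriction on the channels of the target.

\begin{theorem}[Two Separations via Leader Election]
\label{thm:sep}
No encoding that preserves symmetry and satisfies operational correspondence,
divergence reflection, and barb sensitiveness exists
\begin{enumerate}
\item from the $\pi$-calculus into untyped \CMVp, or
\item from well-typed \CMVp into separate processes, and in particular into \CMV.
\end{enumerate}
In (1), every number of nodes that is not a power of two provides a
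counterexample. In (2), two nodes and one linear channel suffice.
\end{theorem}

\begin{proof}
For (1), let $S=\op{Knock}_V$ from Example~\ref{ex:pi} with $G=V=\mathbb{Z}_n$ and
$n$ not a power of two. For (2), let $S=\op{Two}$ from Example~\ref{ex:edge} with
$G=\mathbb{Z}_2$. In both cases $S$ does not diverge, and each of its stuck
derivatives announces exactly one node. Assume an encoding as stated, and take $P$
from Definition~\ref{def:pres}. By divergence reflection, $P$ does not diverge.

Let $P\steps U$ with $U$ stuck. Then $\enc{S}\steps T\approx U$ for some $T$. As
$U$ is stuck, every derivative of a process bisimilar to $U$ is again bisimilar to
$U$. Soundness therefore yields $S\steps S'$ with $\enc{S'}\approx U$. Choose a
stuck $S''$ with $S'\steps S''$. Completeness yields $\enc{S''}\approx U$. By barb
sensitiveness, $U$ announces the same single node as $S''$. Since barbs persist,
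$P$ is electoral. This contradicts Corollary~\ref{cor:two}.
\end{proof}

Part (2) is consistent with the good encoding from \CMVp into \CMV of
\cite{cmv,py22}. That encoding is defined on typing derivations and translates the
views $\oplus$ and $\&$ differently. The process $\op{Two}$ is symmetric, but none
of its typings is, because the two endpoints must have opposite views. So the
typing derivation breaks the symmetry before the translation runs, whereas
$\op{Two}$ breaks it by running.

Good encodings thus need not preserve symmetry, and Theorem~\ref{thm:sep}(1) does
not by itself contain the main theorem of \cite{py22}. That theorem holds as
stated, independently of our remarks on its proof, and under much weaker
assumptions.

\begin{theorem}[Separation from Two Criteria]
\label{thm:two}
No encoding from the $\pi$-calculus into untyped \CMVp is both name invariant and
barb-sensitive. In particular, there is no good encoding.
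\end{theorem}

\begin{proof}
Let $S=\du{a}\mid b.\du{o}$ with distinct names $a,b,o$, and let $\sigma=\{a/b\}$.
Then $S\sigma{\Downarrow_o}$, but not $S{\Downarrow_o}$. For an encoding with both
properties we get $\enc{S\sigma}{\Downarrow_o}$ and
$\enc{S\sigma}\asymp\enc{S}\sigma'$, hence $\enc{S}\sigma'{\Downarrow_o}$.

Whether a standard form of \CMVp has a step depends only on constants, labels,
polarities, and restricted endpoints. None of these is changed by a substitution
of names for free names. So for every $T$, the derivatives of $T\sigma'$ are, up
to $\equiv$, the terms $T'\sigma'$ with $T\steps T'$. Moreover, $\sigma'$ only
replaces $\varphi(b)$ by $\varphi(a)$, and neither vector contains $o$. Thus
$\enc{S}{\Downarrow_o}$, which contradicts barb sensitiveness.
\end{proof}

The source term in this proof contains no proper choice. The absence of a good
encoding already follows from the fact that free endpoints cannot communicate.
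Theorems~\ref{thm:main}, \ref{thm:groups}, and~\ref{thm:sep} do not exploit this
feature, since all their channels are restricted from the start.

\section{Related Work and Outlook}

We close with the origins of the techniques, a summary, and two open questions.

\subsection{Related Work}

The closest work is that of Peters and Yoshida \cite{py22} and its journal version
\cite{py24}. Our comments on definitions refer to the technical report. They
identified the restriction of a choice to a single endpoint, and the resulting
problem with odd cycles, as the weakness of \CMVp. Theorem~\ref{thm:no}(2) extends
this insight. They give a second argument via synchronisation patterns, which we
do not use, and in \cite{lics24} they compare calculi of multiparty sessions with
mixed choice. Recent work develops mixed choice for asynchronous multiparty
sessions \cite{barbanera,bocchi}. We know of no earlier exact criterion for leader
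election in \CMVp.

Impossibility proofs that keep restoring a symmetry go back to Angluin
\cite{angluin} for networks, to Boug\'e \cite{bouge} for CSP, and to Palamidessi
\cite{palamidessi} for the $\pi$-calculus; see also \cite{pn16}.
Lemma~\ref{lem:lock} is a version of Angluin's lifting lemma for a calculus with
name passing, and $\op{Two}$ is the session form of Palamidessi's two-node system.

Exact criteria in terms of views, coverings, or fibrations are known for several
models of anonymous networks \cite{yk,boldi,cm07,cm10}. For separate choice on
point-to-point architectures, Theorem~\ref{thm:main} is an analogue of the
criteria for asynchronous message passing in \cite{yk,cm07}. In the synchronous
models of \cite{angluin,cm10}, a step updates the whole states of two neighbours
atomically, and complete graphs of every size admit election. Mixed sessions
differ from both kinds of model, as Corollary~\ref{cor:two} shows. The colouring
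scheme and Step~2 of Lemma~\ref{lem:protocol} follow Mazurkiewicz
\cite{mazurkiewicz}. What we add is straightness as the condition that matches
mixed sessions, the probes and epochs that handle shared endpoints, the typing,
and the reduction to subgroups. The case $n=4$ of Corollary~\ref{cor:two}
resembles Tarski's proof that choice for pairs implies choice for four-element
sets \cite{jech}.

\subsection{Summary and Outlook}

Mixed sessions elect a leader on a connected architecture exactly if it has no
straight folding. In terms of groups, separate choice is defeated by every
fixed-point-free symmetry of prime order, mixed sessions by those of odd prime
order, and the $\pi$-calculus by none. Measured by the symmetries it breaks, the
choice of \CMVp therefore lies strictly between separate choice and the mixed
choice of the $\pi$-calculus.

Two questions remain. When endpoints are shared, our well-typed protocol uses
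parallel copies of the given channels. We do not know whether these can always be
avoided, that is, whether Theorem~\ref{thm:main}(d) extends beyond point-to-point
architectures. Also, the protocol is built to prove existence and its terms are
very large. It would be interesting to know how small well-typed electoral systems
on $2^m$ nodes can be.

\end{document}
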